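\documentclass[11pt,letterpaper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cZ}{\mathcal Z}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{K3 surfaces containing curves of every possible degree and genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a single smooth quartic surface contains smooth curves of every degree and genus that occur on any smooth quartic. More generally, a K3 surface of degree $2n$ in $\PP^{n+1}$ with the corresponding property exists if and only if $n$ is $2$, $3$ or $4$. We also show that the Noether--Lefschetz divisors in the moduli space of smooth quartics all meet, in a locus of dimension exactly fifteen. Both results are reduced to the construction of positive-definite quadratic forms that miss a few small values and take all the other values allowed by congruences.
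\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Deciding which pairs $(d,g)$ are the degree and genus of a projective curve is one of the oldest problems in algebraic geometry, and the existence half of it is usually approached by constructing curves on suitable surfaces. We work over $\mathbb C$, and a \emph{curve} is always smooth and irreducible. In $\PP^3$ the problem goes back to Halphen and was solved by Gruson and Peskine \cite{GP}, who used smooth cubic surfaces and rational quartic surfaces singular along a line. Mori \cite{Mori} then showed that smooth quartics can replace the singular ones: for $d\ge1$ and $g\ge0$, some smooth quartic contains a curve of degree $d$ and genus $g$ if and only if
\begin{equation}\label{eq:mori}
g=\frac{d^2}{8}+1,\qquad\text{or}\qquad g<\frac{d^2}{8}\ \text{ and }\ (d,g)\ne(5,3).
\end{equation}

By a \emph{K3 surface of degree $2n$} we mean a pair $(X,H)$, where $H$ is a very ample class with $H^2=2n$ on a K3 surface $X$. Thus $n\ge2$ and $X\subset\PP^{n+1}$. Let $\cP_n$ be the set of pairs $(d,g)$ such that some K3 surface of degree $2n$ contains a curve of degree $d$ and genus $g$. After work of Rathmann \cite{Rathmann} in $\PP^4$ and $\PP^5$ and of Oguiso \cite{Oguiso} on rational curves, Knutsen \cite{Knutsen} determined $\cP_n$ for all $n$. In the theorems of Mori and Knutsen the surface is built to fit the pair $(d,g)$, so infinitely many families of surfaces are used. This leaves open whether one surface suffices. Let us call a K3 surface of degree $2n$ \emph{universal} if it contains a curve of degree $d$ and genus $g$ for every $(d,g)\in\cP_n$. Our main result decides when such a surface exists.

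\begin{theorem}[See Theorems \ref{thm:exist} and \ref{thm:nonexist}]\label{thm:A}
A universal K3 surface of degree $2n$ exists if and only if $n\in\{2,3,4\}$. In particular, one smooth quartic surface contains curves of all the degrees and genera in \eqref{eq:mori}.
\end{theorem}

It follows that the degree and genus of any curve in $\PP^3$ already occur on one of four fixed smooth surfaces (Corollary \ref{cor:halphen}).

The numerical counterpart of this question has been studied for cubic fourfolds. Yang and Yu \cite{YY} showed that the Hassett divisors have a common point, and Gal and Nuer \cite{GN} showed that their intersection has codimension four; see also \cite{GN2}. By contrast, Howe \cite{Howe} found finitely many Humbert surfaces with empty intersection. In the nineteen-dimensional moduli space of smooth quartics, the Noether--Lefschetz divisors $\cN_\delta$ are indexed by the discriminants
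\[
\delta\in\cD:=\{\delta\ge 9\mid \delta\equiv0,1,4\pmod 8\},
\]
and we obtain the exact answer.

\begin{theorem}[See Theorem \ref{thm:dim}]\label{thm:B}
The intersection $\cZ=\bigcap_{\delta\in\cD}\cN_\delta$ has dimension $15$.
\end{theorem}

For Theorem \ref{thm:B} we use the method that Gal and Nuer applied to cubic fourfolds. The upper bound holds because ternary forms miss too many integers, and the lower bound comes from a quaternary form whose values are found by fixing one variable. Theorem \ref{thm:A} needs more than the existence of divisor classes. A universal surface contains rational curves of every degree, and the class of any other curve must meet all of these non-negatively. We control this with a pencil of plane cubics on the surface. For classes of degree at most three on the cubics, the infinitely many inequalities become lower bounds for the norms in cosets of $2W$ and $3W$, where $W$ is a positive-definite lattice. Gauss's theorem on triangular numbers produces enough classes satisfying them, and the remaining pairs are reached by adding hyperplane sections, as in \cite{Mori}.

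Our universal surfaces have Picard number $9$, and every universal surface has Picard number at least $5$ (Proposition \ref{prop:rho}). We have not determined the minimum. In particular, we do not know whether the quartics of Picard number $5$ used for Theorem \ref{thm:B} are universal. It would also be interesting to know whether the Fermat quartic is universal.

\section{Lattices and ternary forms}

\subsection{Hyperbolic lattices}
Let $W$ be an even positive-definite lattice with pairing $\langle-,-\rangle$, and put $Q(y)=\frac12\langle y,y\rangle$.

\begin{definition}
The lattice $N(W)$ is the group $\Z\oplus\Z\oplus W$ with the pairing
\[
(m,k,y)\cdot(m',k',y')=mk'+m'k-\langle y,y'\rangle .
\]
We write $F=(0,1,0)$, so that $(m,k,y)\cdot F=m$. A \emph{root} is a vector of square $-2$.
\end{definition}

This lattice is even of signature $(1,1+\operatorname{rk}W)$. The next identity is standard in the study of hyperbolic reflection groups; compare \cite[Chapter 27]{CS}.

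\begin{lemma}\label{lem:key}
For $D=(m,k,y)$ and $D'=(m',k',y')$ we have
\[
mm'\,(D\cdot D')=Q(m'y-my')+m'^2\,\frac{D^2}{2}+m^2\,\frac{D'^2}{2}.
\]
\end{lemma}
\begin{proof}
Substitute $D^2/2=mk-Q(y)$ and $D'^2/2=m'k'-Q(y')$, and expand the first term as $m'^2Q(y)+m^2Q(y')-mm'\langle y,y'\rangle$.
\end{proof}

\subsection{Ternary forms}
The numbers $2c^2+c$ with $c\in\Z$ are exactly the triangular numbers. Gauss's theorem therefore says that every non-negative integer is of the form
\begin{equation}\label{eq:gauss}
T(c):=\sum_{i=1}^3(2c_i^2+c_i),\qquad c=(c_1,c_2,c_3)\in\Z^3 .
\end{equation}
It is equally classical that homogeneous forms in three variables behave differently.

\begin{proposition}\label{prop:ternary}
A positive-definite rational quadratic form of rank at most $3$ fails to represent infinitely many positive integers.
\end{proposition}
\begin{proof}
We may assume that the rank is $3$. Let $e$ be the determinant. The form is anisotropic over $\mathbb R$, so by Hilbert reciprocity it is anisotropic over $\Q_p$ for some prime $p$. It does not represent $-e$ over $\Q_p$, since the orthogonal complement of a vector of value $-e$ would be a hyperbolic plane. The square class of $-e$ in $\Q_p$ contains infinitely many positive integers.
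\end{proof}

\section{The lattices $W_n$}

Fix $n\in\{2,3,4\}$. Let $W=W_n$ be the even lattice of rank $7$ with Gram matrix
\[
\begin{array}{c|rrrrrrc}
 &v_1&v_2&v_3&w_1&w_2&t&x\\ \hline
v_1&4&0&0&0&0&-1&3\\
v_2&0&4&0&0&0&-1&3\\
v_3&0&0&4&0&0&-1&3\\
w_1&0&0&0&4&2&-2&-5\\
w_2&0&0&0&2&4&-1&-4\\
t&-1&-1&-1&-2&-1&4&0\\
x&3&3&3&-5&-4&0&24-2n
\end{array}
\]
For $y=\sum c_iv_i+aw_1+bw_2+jt+lx$, completing squares gives
\begin{equation}\label{eq:squares}
\langle y,y\rangle=S_1+S_2+S_3+(8-2n)l^2,
\end{equation}
where
\begin{align*}
S_1&=\tfrac14\sum_{i=1}^3(4c_i-j+3l)^2,\\
S_2&=3\left(a-\tfrac j2-l\right)^2+\left(a+2b-\tfrac j2-2l\right)^2,\\
S_3&=2j^2+2l^2+\tfrac14(j-l)^2 .
\end{align*}
In particular $W$ is positive-definite. The following proposition contains everything else we need to know about it.

\begin{proposition}\label{prop:W}
The lattice $W$ and the vector $x$ have the following properties.
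\begin{enumerate}
\item[(W1)] $Q(y)\ge2$ for all $y\ne0$.
\item[(W2)] $Q(y)\ge Q(x)=12-n$ for all $y\in \pm x+3W$.
\item[(W3)] For every integer $p\ge0$ there is $u\in x+3W$ such that $Q(u)=12-n+3p$ and $Q(y)\ge3$ for all $y\in u+2W$.
\item[(W4)] For every integer $q\ge2$ and every residue $r$ modulo $3$ there is $z\in W$ with $Q(z)=q$ and $\langle x,z\rangle\equiv r\pmod 3$.
\end{enumerate}
\end{proposition}

\begin{proof}
(W1) If $(j,l)\ne(0,0)$, then $S_3>2$. If $j=l=0$, then $\langle y,y\rangle$ is a positive multiple of $4$.

\smallskip
(W2) We may take $y\in x+3W$, so that $c_i,a,b,j$ are divisible by $3$ and $l\equiv1\pmod3$. As $l^2\ge1$, by \eqref{eq:squares} it suffices to prove $S_1+S_2+S_3\ge16$. If $j\neq0$ or $|l|\ge4$, then $S_3\ge18$. If $j=0$ and $l=-2$, then $4c_i-6\equiv6\pmod{12}$, so $S_1\ge27$. Finally let $j=0$ and $l=1$. Then $4c_i+3\equiv3\pmod{12}$, so $S_1\ge27/4$, and $S_3=9/4$. Moreover
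\[
S_2=3(a-1)^2+(a+2b-2)^2
\]
is at least $12$ if $a\ne0$, and equals $3+(2b-2)^2\ge7$ if $a=0$. The sum is at least $16$.

\smallskip
(W3) Take $u=x+3v$ with $v=\sum c_iv_i+aw_1+bw_2$. Then $Q(u)=12-n+3p$, where
\[
p=3Q(v)+\langle x,v\rangle=3T(c)+6(a^2+ab+b^2)-5a-4b .
\]
The choices $(a,b)=(0,0),(0,1),(0,-1)$ give $p=3T(c)$, $3T(c)+2$ and $3T(c)+10$. By \eqref{eq:gauss} these cover every $p\ge0$ except $1,4,7$. For these three values take $(a,b)=(1,0)$ and $c=(0,0,0)$, $(-1,0,0)$, $(-1,-1,0)$. In every case at least one of $a$ and $c_3$ is even.

Now let $y\in u+2W$, and use the letters $c_i,a,b,j,l$ for the coordinates of $y$. Then $j$ is even, $l$ is odd, and $a$ or $c_3$ is even. We must show that $\langle y,y\rangle>4$. If $j\ne0$ or $|l|\ge3$, then $S_3\ge10$. Otherwise we may assume $j=0$ and $l=1$, after changing the sign of $y$. Then $S_3=9/4$. Also $S_1\ge3/4$, with equality only if all $c_i=-1$, and $S_2\ge1$, with equality only if $a=1$. The two equalities cannot both hold, so $\langle y,y\rangle>4$.

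\smallskip
(W4) Let $z_0$ be $t$ or $t+w_1$. In both cases $Q(z_0)=2$ and $\langle z_0,v_i\rangle=-1$. Hence $z=z_0-\sum c_iv_i$ has $Q(z)=2+T(c)$, which can be any $q\ge2$. Modulo $3$ we have $\langle x,z\rangle\equiv\langle x,z_0\rangle$, and this is $0$ in the first case and $-5$ in the second. Replacing $z$ by $-z$ gives the third residue.
\end{proof}

\section{A quaternary form with value set $\cD$}

Let $\Z[\omega]$ be the ring of Eisenstein integers, and put $\Tr\beta=\beta+\bar\beta$. On the rank $4$ group
\[
K=\{(s,\beta,j)\in\Z\oplus\Z[\omega]\oplus\Z\mid \Tr\beta\equiv2s\pmod3\}
\]
we define the integral quadratic form
\begin{equation}\label{eq:Delta}
\Delta(s,\beta,j)=9j^2+16j\,\frac{2s-\Tr\beta}{3}+8\left(s^2+|\beta|^2\right).
\end{equation}

\begin{theorem}\label{thm:K}
The form $\Delta$ is positive-definite and satisfies $\Delta(s,\beta,j)\equiv j^2\pmod 8$. Its values on non-zero vectors lie in $\cD$, and every element of $\cD$ is its value on a primitive vector of $K$.
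\end{theorem}

\begin{proof}
The congruence is visible in \eqref{eq:Delta}. Positivity follows from the identity
\begin{equation}\label{eq:9Delta}
9\Delta(s,\beta,j)=8(3s+2j)^2+8\,|3\beta-2j|^2+17j^2 .
\end{equation}
This also gives $\Delta>j^2$ for $j\ne0$, so that $\Delta\ge j^2+8\ge9$. If $j=0$, then $\Delta=8(s^2+|\beta|^2)$. The value $8$ would require either $s=\pm1$ and $\beta=0$, or $s=0$ and $\beta$ a unit. Both violate the congruence defining $K$, since a unit has trace $\pm1$ or $\pm2$. So all non-zero values lie in $\cD$.

The primitive vectors $(1,1,0)$ and $(0,\sqrt{-3},0)$ have values $16$ and $24$. Let $\delta$ be any other element of $\cD$. Put $j=1,2,4$ according as $\delta\equiv1,4,0\pmod8$. Then $\delta\ge9,12,32$ respectively, and so
\[
M=\frac{9\delta-17j^2}{8}
\]
is a positive integer. It satisfies $M\equiv2\pmod3$. By Lemma \ref{lem:app} we can write $M=r^2+|\alpha|^2$ with $r\in\Z$, $\alpha\in\Z[\omega]$ and $|\alpha|^2$ odd. Both summands are $0$ or $1$ modulo $3$, so both are $1$. The six units of $\Z[\omega]$ represent the six invertible classes modulo $3$. After changing the sign of $r$ and multiplying $\alpha$ by a unit, we may therefore write
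\[
r=3s+2j,\qquad\alpha=3\beta-2j,\qquad s\in\Z,\ \beta\in\Z[\omega].
\]
By \eqref{eq:9Delta}, the right side of \eqref{eq:Delta} equals $\delta$. Since this is an integer and $3\nmid16j$, we get $3\mid 2s-\Tr\beta$, that is, $(s,\beta,j)\in K$. A prime dividing this vector divides $j$, so it is $2$. But then $2$ would divide $\alpha$, whose norm is odd. Hence the vector is primitive.
\end{proof}

\section{Curves on K3 surfaces}

\subsection{Linear systems}
We collect the standard results that we use. Parts (1) and (2) follow from the Riemann--Roch and Hodge index theorems. For (3)--(5), see \cite{SD}, \cite[Chapter 2]{Huy} and \cite{Mori}. Part (6) combines \cite[Corollary 2.9]{Morrison} with the fact that the Weyl group acts transitively on the chambers of the positive cone \cite[Chapter 8]{Huy}.

\begin{theorem}\label{thm:standard}
Let $X$ be a projective K3 surface and let $D\in\Pic X$ be non-zero.
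\begin{enumerate}
\item If $D^2\ge-2$, then $D$ or $-D$ is effective.
\item If $D^2\ge0$ and $D$ has positive intersection with an ample class, then $D$ is nef if and only if $D\cdot\Gamma\ge0$ for all rational curves $\Gamma$.
\item $D$ is the class of an elliptic curve if and only if it is nef and primitive with $D^2=0$. In that case $|D|$ defines a morphism $X\to\PP^1$.
\item If $D$ is nef and $D^2>0$, then $D$ is the class of a curve, unless $D=aE+\Gamma$ with $a\ge2$, where $E$ is an elliptic curve, $\Gamma$ is a rational curve and $E\cdot\Gamma=1$.
\item If $D$ is ample and $D^2\ge4$, then $D$ is very ample if and only if no elliptic curve $E$ has $D\cdot E\le2$ and $D$ is not twice a class of square $2$.
\end{enumerate}
Moreover, the following existence statement holds.
\begin{enumerate}
\item[(6)] Let $L$ be an even lattice of signature $(1,\rho-1)$ with $\rho\le10$, and let $H\in L$ have positive square and be orthogonal to no root. Then there are a K3 surface $X$ and an isometry $L\cong\Pic X$ taking $H$ to an ample class.
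\end{enumerate}
\end{theorem}

On a K3 surface $(X,H)$ of degree $2n$, we say that a class $D$ has \emph{type} $(d,g)$ if $D\cdot H=d$ and $D^2=2g-2$. The class $D-H$ then has type $(d-2n,\,g-d+n)$.

\begin{lemma}\label{lem:basic}
Let $(X,H)$ be a K3 surface of degree $2n$.
\begin{enumerate}
\item A class of type $(d,g)$ with $d\ge1$ and $g\ge1$ has $d\ge3$.
\item Elliptic curves $E,E'$ with different classes satisfy $E\cdot E'\ge2$.
\item If $C$ is a curve and $k\ge1$, then $C+kH$ is the class of a curve, unless $C$ is a line and $k=1$.
\item No curve on $X$ has type $(2n+1,n+1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The class is effective. An effective divisor of degree at most $2$ is a line, a conic or a sum of two lines, and each of these has negative square.

(2) If $E\cdot E'=0$, the two primitive nef classes are equal by the Hodge index theorem. If $E\cdot E'=1$, then $|E|$ maps $E'$ isomorphically onto $\PP^1$, which is absurd.

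(3) Outside the excluded case $(C+kH)\cdot C\ge0$, so $C+kH$ is nef with positive square. It has intersection at least $3$ with every elliptic curve, so Theorem \ref{thm:standard}(4) applies.

(4) If $C$ has this type, then $C-H$ has type $(1,0)$ and so is the class of a line $\ell$. Then $C\cdot\ell=-1$, although $C\ne\ell$.
\end{proof}

\subsection{The surfaces $X_n$}
Let $n\in\{2,3,4\}$ and $W=W_n$. In the lattice $N(W)$, which has signature $(1,8)$, put
\[
H=(3,4,x).
\]
Then $H^2=24-2Q(x)=2n$ and $H\cdot F=3$. For $D=(m,k,y)$ with $D^2=2g-2$, Lemma \ref{lem:key} reads
\begin{equation}\label{eq:degree}
3m\,(H\cdot D)=Q(mx-3y)+m^2n+9(g-1).
\end{equation}

\begin{proposition}\label{prop:Xn}
There is a K3 surface $X_n$ with $\Pic X_n=N(W)$ on which $H$ is very ample, $F$ is the class of an elliptic curve, and every rational curve $\Gamma$ has $\Gamma\cdot F\ge1$.
\end{proposition}

\begin{proof}
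Let $R=(m,k,y)$ be a root. Then $m\ne0$, since otherwise $Q(y)=1$, contrary to (W1). Suppose $m>0$. If $3\nmid m$, the right side of \eqref{eq:degree} is at least $(12-n)+n-9>0$ by (W2). If $3\mid m$, it is at least $9n-9>0$. So for every root, $H\cdot R$ is non-zero and has the sign of $F\cdot R$.

Theorem \ref{thm:standard}(6) now gives a surface $X_n$ on which $H$ is ample, and its rational curves satisfy $\Gamma\cdot F\ge1$. By Theorem \ref{thm:standard}(2) and (3), $F$ is the class of an elliptic curve.

The class $H$ is not divisible by $2$, so it remains to show that $H\cdot E>2$ for every elliptic curve $E=(m,k,y)$. We have $m=E\cdot F\ge0$. If $m=0$, then $y=0$ and $E=F$, which has degree $3$. If $m\ge1$, by \eqref{eq:degree} we need
\[
Q(mx-3y)+m^2n>6m .
\]
For $m=1$ and $m=2$ the left side is at least $12$ and $12+3n$ respectively, by (W2). For $m\ge3$ we have $m^2n\ge6m$, so the inequality can fail only if $m=3$, $n=2$ and $y=x$. But then $E^2=6k-20\ne0$.
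\end{proof}

\begin{lemma}\label{lem:smooth}
A nef class $D$ on $X_n$ with $D^2>0$ and $D\cdot F\in\{2,3\}$ is the class of a curve.
\end{lemma}

\begin{proof}
Otherwise $D=aE+\Gamma$ as in Theorem \ref{thm:standard}(4). As $D\cdot E=1$, we have $E\ne F$. Lemma \ref{lem:basic}(2) then gives $D\cdot F\ge 2a\ge4$.
\end{proof}

\subsection{Curves on $X_n$}
We now construct the curves from which all the others will be obtained.

\begin{proposition}\label{prop:curves}
Let $d\ge1$ and $g\ge0$. The surface $X_n$ contains a curve of type $(d,g)$ in each of the following cases:
\begin{enumerate}
\item $g=0$;
\item $g\ge1$ and $2d-3g\ge n+1$;
\item $d-g\ge n+1$ and $2d-3g\le n$;
\item $(d,g)$ is $(3,1)$ or $(2n,n+1)$, or $n=4$ and $(d,g)=(5,2)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Throughout the proof $\Gamma=(m',k',y')$ denotes a rational curve, so $\Gamma^2=-2$ and $m'\ge1$.

\medskip\noindent\textbf{Case 1: $g=0$.}
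Take $u$ from (W3) with $p=d-1$, and write $u=x-3y$. The class $C=(1,Q(y)-1,y)$ is a root, and \eqref{eq:degree} gives
\[
3(H\cdot C)=12-n+3(d-1)+n-9=3d .
\]
So $C$ is effective. Since $C^2<0$, some component of an effective representative has negative intersection with $C$. Such a component has negative square, so it is a rational curve $\Gamma$. As $F$ is nef and $C\cdot F=1$, we have $m'=1$. Lemma \ref{lem:key} gives $0>C\cdot\Gamma=Q(y-y')-2$, so $y=y'$ by (W1). Comparing squares, we conclude that $C=\Gamma$.

\medskip\noindent\textbf{Case 2: $g\ge1$ and $2d-3g\ge n+1$.}
Take $u$ from (W3) with $p=2d-3g-n-1$, so that
\[
Q(u)=6d-9(g-1)-4n .
\]
Since $u\equiv-2x\pmod{3W}$, we can write $u=3y-2x$. Then $y\in u+2W$, so $Q(y)\equiv Q(u)\equiv g-1\pmod2$. Hence there is an integer $k$ such that $C=(2,k,y)$ has $C^2=2g-2$. By \eqref{eq:degree} we have $H\cdot C=d$.

Suppose that $C\cdot\Gamma\le-1$. Lemma \ref{lem:key} gives
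\[
Q(m'y-2y')+m'^2(g-1)\le4-2m',
\]
so $m'\le2$. If $m'=1$, this contradicts (W3), because $y-2y'\in u+2W$. If $m'=2$, it forces $g=1$ and $y=y'$, and then $2=C^2-\Gamma^2=4(k-k')$, which is impossible. Thus $C$ is nef.

If $g\ge2$, we conclude by Lemma \ref{lem:smooth}. If $g=1$, note that $y\notin2W$ by (W3). So $C$ is primitive and Theorem \ref{thm:standard}(3) applies.

\medskip\noindent\textbf{Case 3: $d-g\ge n+1$ and $2d-3g\le n$.}
Put $q=d-g-n+1$. The two hypotheses say that
\begin{equation}\label{eq:qg}
q\ge2\qquad\text{and}\qquad g\ge2q+n-2 .
\end{equation}
In particular $g\ge4$. By (W4) we can choose $z$ with $Q(z)=q$ so that $y=x+z$ satisfies
\[
Q(y)=Q(x)+q+\langle x,z\rangle\equiv1-g\pmod3 .
\]
Then there is an integer $k$ such that $C=(3,k,y)$ has $C^2=2g-2$. By \eqref{eq:degree} we have $H\cdot C=q+n+g-1=d$.

Suppose that $C\cdot\Gamma\le-1$. Lemma \ref{lem:key} gives
\[
Q(m'y-3y')+m'^2(g-1)\le9-3m' .
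\]
As $g\ge4$, we must have $m'=1$. By \eqref{eq:qg}, the vector $v=y-3y'$ then satisfies
\[
Q(v)\le7-g\le9-n-2q .
\]
Now $v-z\in x+3W$. Using (W2) and the parallelogram law, we find
\[
12-n+Q(v+z)\le Q(v-z)+Q(v+z)=2Q(v)+2q\le18-2n-2q\le12-n .
\]
So equality holds throughout. This means $v=-z$, $n=q=2$ and $Q(v)=3$, contradicting $Q(z)=2$. Thus $C$ is nef, and Lemma \ref{lem:smooth} applies.

\medskip\noindent\textbf{Case 4: the three remaining types.}
The classes $F$ and $H$ have types $(3,1)$ and $(2n,n+1)$. For $n=4$ the class $C=H-F=(3,3,x)$ has type $(5,2)$, and Lemma \ref{lem:key} gives
\[
3m'(C\cdot\Gamma)=Q(m'x-3y')+m'^2-9 .
\]
This is clearly non-negative for $m'\ge3$. It is also non-negative for $m'=1,2$, as the first term is then at least $8$ by (W2). So $C$ is nef, and Lemma \ref{lem:smooth} applies once more.
\end{proof}

\section{Universal K3 surfaces}

\subsection{Degrees four, six and eight}

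\begin{theorem}\label{thm:exist}
For $n\in\{2,3,4\}$ the surface $(X_n,H)$ is universal.
\end{theorem}

\begin{proof}
Let $(X',H')$ be any K3 surface of degree $2n$, and let $D\in\Pic X'$ have type $(d,g)$ with $d\ge1$ and $g\ge0$. We claim that there are a curve $C\subset X_n$ and an integer $k\ge0$ such that $C+kH$ has type $(d,g)$.

The claim implies the theorem. Indeed, if $D$ is the class of a curve, then $(d,g)\ne(2n+1,n+1)$ by Lemma \ref{lem:basic}(4). This rules out the case where $C$ is a line and $k=1$, so $C+kH$ is the class of a curve by Lemma \ref{lem:basic}(3).

We prove the claim by induction on $d$. In cases (1)--(3) of Proposition \ref{prop:curves} it holds with $k=0$. We may therefore assume that
\[
g\ge1,\qquad 2d-3g\le n,\qquad g':=g-d+n\ge0 .
\]
If $d>2n$, apply the induction hypothesis to $D-H'$, which has type $(d-2n,g')$, and add $H$. If $d=2n$, then $D-H'$ has degree $0$ and square at least $-2$. So it is zero by Theorem \ref{thm:standard}(1), and $(d,g)=(2n,n+1)$.

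Suppose that $d<2n$. If $g'=0$, then $2d-3g=3n-d>n$, contrary to our assumption. So $g'\ge1$. Applying Lemma \ref{lem:basic}(1) to $D$ and to $H'-D$, which has type $(2n-d,g')$, we get
\[
3\le d\le2n-3 .
\]
In particular $n\ge3$. The Hodge index theorem gives $d^2\ge4n(g-1)$ and $(2n-d)^2\ge4n(g'-1)$. There are three possibilities.
\begin{itemize}
\item If $d=3$, then $g=1$.
\item If $n=4$ and $d=5$, then $g'=1$, so $g=2$.
\item If $n=4$ and $d=4$, then $2d-3g\le n$ gives $g\ge2$. So $g=2$, equality holds in the Hodge index theorem, and $H'=2D$ with $D^2=2$. This contradicts Theorem \ref{thm:standard}(5).
\end{itemize}
The types that remain, $(2n,n+1)$, $(3,1)$ and $(5,2)$, are those of Proposition \ref{prop:curves}(4).
\end{proof}

\begin{corollary}\label{cor:halphen}
There are smooth surfaces $Y_1,\dots,Y_4\subset\PP^3$, with $\deg Y_i=i$, such that every curve in $\PP^3$ has the same degree and genus as a curve on one of them.
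\end{corollary}

\begin{proof}
Take any plane, any smooth quadric, any smooth cubic, and $Y_4=X_2$. A curve on a quadric cone has the degree and genus of a curve on a smooth quadric \cite[V, Exercise 2.9]{Har}. So consider a curve lying on no surface of degree at most $2$; it has $d\ge4$. By \cite{GP} it satisfies $g\le\frac16d(d-3)+1$, and every pair with
\[
\frac{d^{3/2}}{\sqrt3}-d+1<g\le\frac{d(d-3)}6+1
\]
occurs on a smooth cubic. Such a pair occurs on $Y_3$, because the classes of curves are the same on all smooth cubics \cite[V, Exercise 4.8]{Har}. For the other pairs, the inequality $d^{3/2}/\sqrt3\le d^2/8+2d/3$ gives $g\le d^2/8-d/3+1$. Hence $g<d^2/8$ and $(d,g)\ne(5,3)$, so the pair occurs on $Y_4$ by \eqref{eq:mori} and Theorem \ref{thm:exist}.
\end{proof}

\begin{proposition}\label{prop:rho}
A universal K3 surface of degree $4$, $6$ or $8$ has Picard number at least $5$.
\end{proposition}

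\begin{proof}
Let $q\ge2$, and take $z$ from (W4) with $\langle x,z\rangle\equiv0\pmod3$. The class $D=(0,\frac13\langle x,z\rangle,z)$ on $X_n$ is orthogonal to $H$ and has square $-2q$. For large $k$, the class $D+kH$ is very ample, so its type lies in $\cP_n$. A universal surface $(X',H')$ contains a curve $C$ of this type, and $C-kH'$ is orthogonal to $H'$ and has square $-2q$. Thus the positive-definite form $B\mapsto-B^2/2$ on $H'^\perp\subset\Pic X'$ represents every $q\ge2$. By Proposition \ref{prop:ternary} its rank is at least $4$.
\end{proof}

\subsection{Higher degrees}

\begin{theorem}\label{thm:nonexist}
Let $n\ge5$. Then $(3,1)$ and $(4,1)$ belong to $\cP_n$, but no K3 surface of degree $2n$ contains curves of both types. In particular, no K3 surface of degree $2n$ is universal.
\end{theorem}

\begin{proof}
The first assertion is a case of Knutsen's theorem \cite{Knutsen}; we include the short argument. For $e\in\{3,4\}$ consider the lattice $\Z H\oplus\Z E$ with $H^2=2n$, $H\cdot E=e$ and $E^2=0$. The class $aH+bE$ has degree $2na+eb$ and square $2a(na+eb)$. If its degree is $0$, its square is $-2na^2\ne-2$. If its square is $0$, then it is a multiple of $E$ or its degree is $na$. So every class of square $0$ and positive degree has degree at least $e$.

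By Theorem \ref{thm:standard}(6) and (5), this is the Picard lattice of a K3 surface on which $H$ is very ample. If a rational curve $\Gamma$ had $E\cdot\Gamma<0$, then the reflection $E+(E\cdot\Gamma)\Gamma$ would have square $0$ and degree less than $e$. Its degree would be positive, since reflections in roots preserve the positive cone. This is impossible, so $E$ is nef and is the class of an elliptic curve of degree $e$.

Now suppose that a K3 surface $(X,H)$ of degree $2n$ contains elliptic curves $E$ and $E'$ of degrees $3$ and $4$. By Lemma \ref{lem:basic}(2) we have $\mu:=E\cdot E'\ge2$. The class $4E+3E'$ has degree $24$ and square $24\mu$, so the Hodge index theorem gives $n\mu\le12$. Hence $\mu=2$ and $n\in\{5,6\}$. If $n=6$, equality holds and $4E+3E'=2H$, contradicting the primitivity of $E'$. If $n=5$, then $H-2E-E'$ has degree $0$ and square $10-12-8+8=-2$, contradicting Theorem \ref{thm:standard}(1).
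\end{proof}

\section{The common locus of the Noether--Lefschetz divisors}

Let $\cM$ be the moduli space of smooth quartic surfaces. For $(X,H)\in\cM$, the formula
\[
\Delta_X(D)=(D\cdot H)^2-4D^2
\]
defines a positive-definite quadratic form on $\Pic X/\Z H$. Let $\cN_\delta\subset\cM$ be the locus where $\Delta_X$ takes the value $\delta$ on a primitive vector. Equivalently, $H$ lies in a primitive rank $2$ sublattice of $\Pic X$ of determinant $-\delta$. The non-empty loci $\cN_\delta$ are the Noether--Lefschetz divisors; see \cite{MP}.

A non-empty $\cN_\delta$ has $\delta\in\cD$. Indeed $\Delta_X(D)\equiv(D\cdot H)^2\pmod8$, so $\delta\equiv0,1,4\pmod 8$. If $\Delta_X(D)$ is $1$, $4$ or $8$, then some class $\pm D+kH$ has type $(1,1)$, $(2,1)$ or $(0,0)$. These types are excluded by Lemma \ref{lem:basic}(1) and Theorem \ref{thm:standard}(1).

We use two standard consequences of the Torelli theorem \cite[Chapters 6 and 17]{Huy}. The points of $\cM$ with Picard number at least $\rho$ form a countable union of subvarieties of dimension at most $20-\rho$. Also, a point $(X,H)$ with Picard number exactly $\rho$ lies on a subvariety of dimension $20-\rho$ whose very general point has the same lattice $(\Pic X,H)$.

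\begin{theorem}\label{thm:dim}
The closed subset $\cZ=\bigcap_{\delta\in\cD}\cN_\delta$ of $\cM$ has dimension $15$.
\end{theorem}

\begin{proof}
If $(X,H)\in\cZ$, then $\Delta_X/8$ represents every integer $q\ge2$. By Proposition \ref{prop:ternary}, $X$ has Picard number at least $5$. Hence $\dim\cZ\le15$.

For the opposite inequality, let $(K,\Delta)$ be as in Theorem \ref{thm:K}, and write $j(z)$ for the last coordinate of $z\in K$. Put
\[
L=\{(d,z)\in\Z\oplus K\mid d\equiv j(z)\pmod4\},\qquad(d,z)^2=\frac{d^2-\Delta(z)}4 .
\]
Since $\Delta(z)\equiv j(z)^2\equiv d^2\pmod8$, this is an even lattice, and its signature is $(1,4)$. The vector $H=(4,0)$ satisfies $H^2=4$ and $H\cdot(d,z)=d$. The second projection identifies $L/\Z H$ with $K$, and the form $(D\cdot H)^2-4D^2$ with $\Delta$.

As $\Delta$ omits $8$, no root of $L$ is orthogonal to $H$. By Theorem \ref{thm:standard}(6), $L$ is the Picard lattice of a K3 surface $X$ on which $H$ is ample. As $\Delta$ omits $1$ and $4$, there is no elliptic curve of degree at most $2$, so $H$ is very ample by Theorem \ref{thm:standard}(5). By Theorem \ref{thm:K}, every quartic with lattice $(L,H)$ lies in $\cZ$. These quartics are dense in a subvariety of dimension $15$ passing through $(X,H)$, so $\dim\cZ\ge15$.
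\end{proof}

\section{Appendix: A parity condition for $x^2+y^2+3z^2$}

The form $x^2+y^2+3z^2$ represents every positive integer that is not of the form $9^k(9l+6)$ \cite{Dickson}. This form is also used in \cite{GN2} in the study of Hassett divisors. The proof of Theorem \ref{thm:K} required the following refinement.

\begin{lemma}\label{lem:app}
Every positive integer $M\equiv2\pmod3$ can be written as $x^2+y^2+3z^2$ with $y+z$ odd. Consequently $M=x^2+|\alpha|^2$, where $\alpha=y+z\sqrt{-3}\in\Z[\omega]$ has odd norm.
\end{lemma}

\begin{proof}
We use induction on $M$ and the identity
\[
4(y^2+3z^2)=(y+3z)^2+3(y-z)^2 .
\]
If $4\mid M$, then $M/4\equiv2\pmod3$. A solution $(x,y,z)$ of the required kind for $M/4$ gives the solution $(y+3z,\,2x,\,y-z)$ for $M$, and $2x+y-z$ is odd.

If $4\nmid M$, take any representation $(x,y,z)$ of $M$. Its entries are not all even. If $y+z$ or $x+z$ is odd, we are done, after exchanging $x$ and $y$ if necessary. Otherwise all three entries are odd, and after changing the sign of $z$ we may assume $y\equiv z\pmod4$. Then
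\[
\left(\frac{y+3z}{2},\ x,\ \frac{y-z}{2}\right)
\]
represents $M$, its second entry is odd, and its third entry is even.
\end{proof}

\end{document}
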